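\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Sharper bounds for balanced stick breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Break a circle of length 1 at points $x_1,x_2,\dots$, and let $M_n^r$ and $m_n^r$ be the largest and smallest total length of $r$ consecutive pieces after $n$ breaks. Cl\'ement and Steinerberger showed that the van der Corput and golden ratio sequences keep $M_n^r/m_n^r$ below $1+c\log r/r$. We show that both need $c>0.69$, and we construct, for each $r$, a sequence that eventually satisfies
$$\frac{M_n^r}{m_n^r}\le 1+\Big(\frac1{\log 49}+o(1)\Big)\frac{\log r}{r},\qquad \frac1{\log 49}=0.2569\dots$$
This constant is within a factor $4.1$ of the truth. We also prove that, for every sequence, \emph{each} of $nM_n^r-r$ and $r-nm_n^r$ is infinitely often at least a constant multiple of $\log r$. This improves Korsky's bound of order $\sqrt{\log r}$ and determines the order of growth in the two remaining problems of de Bruijn and Erd\H{o}s.
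\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{Introduction}
Break the circular stick $\mathbb S^1=\mathbb R/\mathbb Z$ at distinct points $x_1,x_2,\dots$, one at a time. After $n$ breaks, $r$ consecutive pieces have total length $r/n$ on average. Write $M_n^r$ for the largest such length and $m_n^r$ for the smallest. In 1949, de Bruijn and Erd\H{o}s \cite{deb} introduced three measures of the unavoidable imbalance,
$$\Lambda_r=\inf\limsup_{n\to\infty} nM_n^r,\qquad \lambda_r=\sup\liminf_{n\to\infty} nm_n^r,\qquad \mu_r=\inf\limsup_{n\to\infty}\frac{M_n^r}{m_n^r},$$
where $\inf$ and $\sup$ run over all sequences. They computed all three for $r=1$, proved $\mu_r\ge1+1/r$, and conjectured that $\Lambda_r-r$, $r-\lambda_r$ and $r(\mu_r-1)$ tend to infinity. The best asymptotic bounds known to us are the following.

\begin{theorem}[Cl\'ement and Steinerberger \cite{cs}, 2025; Korsky \cite{kor}, 2026]
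There are constants $c,C>0$ such that, for all large $r$,
$$\frac{\log r}{100}\le r(\mu_r-1)\le C\log r,$$
and both $\Lambda_r-r$ and $r-\lambda_r$ lie between $c\sqrt{\log r}$ and $C\log r$.
\end{theorem}

The upper bounds come from \cite{cs}, where $C$ is not specified; the one for the ratio had been conjectured by Brethouwer \cite{bret}. The lower bounds come from \cite{kor}. For small $r$ see \cite{kor0} and the references in \cite{kor}, and for finitely many breaks see Brethouwer, Buijsrogge and Fokkink \cite{bbf}.

\subsection{Main results}
We begin with two better ways of breaking the stick.

\begin{theorem}\label{thm:upper}
There are a sequence and an absolute constant $C$ such that, for every $r\ge3$ and all sufficiently large $n$,
$$\frac{M_n^r}{m_n^r}\le1+\frac{\log_7r+C\log\log r}{r}.$$
Moreover, for every $r\ge3$ its terms can be rearranged, in a way that depends on $r$, so that for all sufficiently large $n$
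$$\frac{M_n^r}{m_n^r}\le1+\frac{\log_{49}r+C\log\log r}{r}.$$
\end{theorem}

The coefficients of $\log r$ are $0.5138\dots$ and $0.2569\dots$. The two examples in \cite{cs} are the binary van der Corput sequence $0,\frac12,\frac14,\frac34,\dots$ and the Kronecker sequence $(\{k\phi\})_{k\ge1}$ with $\phi=(1+\sqrt5)/2$. No sharper analysis of these can reach either coefficient.

\begin{proposition}\label{prop:old}
Suppose that $M_n^r/m_n^r\le1+c\log r/r$ for all large $r$ and all $n\ge n_0(r)$. For the van der Corput sequence this forces $c\ge1/\log4=0.721\dots$, and for the Kronecker sequence it forces $c\ge1/(3\log\phi)=0.692\dots$.
\end{proposition}

A lower bound on the ratio says that the longest run is too long \emph{or} the shortest is too short. Our second result says that both failures occur, each at the logarithmic scale.

\begin{theorem}\label{thm:lower}
Let $\kappa=5/(144\log3)=0.0316\dots$. There is an absolute constant $C$ such that, for every sequence and every $r\ge3$,
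\begin{align*}
\limsup_{n\to\infty}\,(nM_n^r-r)&\ge\kappa\log r-C\log\log r,\\
\limsup_{n\to\infty}\,(r-nm_n^r)&\ge\kappa\log r-C\log\log r,\\
\limsup_{n\to\infty}\,r\,(M_n^r/m_n^r-1)&\ge2\kappa\log r-C\log\log r.
\end{align*}
\end{theorem}

Together with Theorem \ref{thm:disc} below, these results give, for all large $r$,
$$0.063\le\frac{r(\mu_r-1)}{\log r}\le0.257,\qquad 0.031\le\frac{\Lambda_r-r}{\log r},\ \frac{r-\lambda_r}{\log r}\le0.177.$$
So all three quantities have order exactly $\log r$. We do not know whether the three quotients converge.

\subsection{Discrepancy at a prescribed scale}
Extend the points periodically to $\mathbb R$, and let $N_n(I)$ count the first $n$ of them in $I$. Intervals have the form $(x,x+\ell]$ unless stated otherwise. Lengths and counts are related by
\begin{equation}\label{dict}
\begin{aligned}
M_n^r\le\ell&\iff N_n(I)\ge r\ \text{ whenever }|I|=\ell,\\
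m_n^r\ge\ell&\iff N_n(I)\le r\ \text{ whenever }|I|=\ell.
\end{aligned}
\end{equation}
Let $\Delta_n=\sup_I|N_n(I)-n|I||$. The smallest value of $\limsup\Delta_n/\log n$ known to us is $130/(83\log84)=0.3534\dots$, due to Ostromoukhov \cite{ost}. If one only cares about intervals holding about $r$ points, this constant can be halved.

\begin{theorem}\label{thm:disc}
For every large $r$ there is a sequence such that, for all sufficiently large $n$ and all intervals $I$ with $|n|I|-r|\le\sqrt r$,
$$\big|N_n(I)-n|I|\big|\le\Big(\frac{65}{83\log84}+o(1)\Big)\log r,$$
where $o(1)\to0$ as $r\to\infty$. By \eqref{dict}, the right-hand side also bounds $\Lambda_r-r$ and $r-\lambda_r$.
\end{theorem}

The scale $\sqrt r/n$ governs both directions. In \S2 we cancel the irregularities above this scale by inserting points with period close to $r/n$. In \S3 we show that those below it cannot be cancelled, even if only one sign matters. The two sections are independent, and the proofs of Theorems \ref{thm:upper} and \ref{thm:lower} use no outside results.

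\section{Proof of the upper bounds}

\subsection{A Block Lemma}
We use Faure's permuted van der Corput sequences \cite{faure}. Fix a base $b\ge 2$ and a permutation $\sigma$ of $\{0,\dots,b-1\}$. For $k=\sum_{i\ge0}k_ib^i$ written in base $b$, put
$$z_k=\sum_{i\ge0}\sigma(k_i)b^{-i-1},\qquad k=0,1,2,\dots.$$
If $Q$ is a power of $b$, the terms with $jQ\le k<(j+1)Q$ form a \emph{block of size $Q$}. Its periodic extension is the arithmetic progression $(z_j+\mathbb Z)/Q$. Hence the $z_k$ are distinct modulo 1, and
\begin{equation}\label{self}
N_{jQ}(I)=N_j(QI).
\end{equation}
We need a rough estimate first. For the binary sequence it is \cite[Theorem 3]{cs}.

\begin{lemma}\label{lem:rough}
We have $N_n(I)=n|I|+O_b(\log(2+n|I|))$. Consequently $nM_n^s\le s+O_b(\log s)$ for $s\ge2$.
\end{lemma}

\begin{proof}
The digits of $n$ split the first $n$ terms into blocks, fewer than $b$ of each size $Q\le n$. Each block contributes an error of at most 1. Let $Q_0\ge1$ be the least power of $b$ with $Q_0|I|\ge1$. There are $O_b(\log(2+n|I|))$ blocks of size at least $Q_0$. If there are smaller blocks, then $Q_0|I|<b$ and they all lie in one block of size $Q_0$, so together they contribute an error of at most $b$. The second claim follows from \eqref{dict}.
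\end{proof}

\subsection{A Balance Lemma}
The ratio $M_n^r/m_n^r$ compares intervals with each other, not with their mean. So the relevant quantity is
$$\beta_n=\max_{|I|=|J|}\big(N_n(I)-N_n(J)\big),$$
which can be smaller than $2\Delta_n$. It is the analogue of \emph{balance} in combinatorics on words; see Berth\'e and Tijdeman \cite{bt}.

\begin{lemma}\label{lem:seven}
For $b=7$ and $(\sigma(0),\dots,\sigma(6))=(0,3,5,1,4,2,6)$, we have $\beta_n\le\log_7n+2$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Call a subset of $\mathbb Z$ balanced if its counts in any two equally long strings of consecutive integers differ by at most 1. We claim that every set $S_k=\{\sigma(0),\dots,\sigma(k-1)\}+7\mathbb Z$ is balanced. For $k=1,\dots,6$, one period reads
$$1000000,\quad1001000,\quad1001010,\quad1101010,\quad1101110,\quad1111110.$$
Up to rotation, the last three words are the complements of the first three. By removing full periods and taking complements within a period, it suffices to check strings of length $1,2,3$. In the first two words these contain 0 or 1 elements. In the third word, strings of length 1 or 2 contain 0 or 1 elements, and strings of length 3 contain 1 or 2. This proves the claim.

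Fix $I,J$ of equal length and put $\delta_n=N_n(I)-N_n(J)$. Suppose that $I$ and $J$ contain $u$ and $v$ points of the block $(z_j+\mathbb Z)/7$, so that $\delta_{7j+7}=\delta_{7j}+u-v$. The first $k$ terms of this block form the set $(z_j+S_k)/7$. Since $S_k$ is balanced,
$$\delta_{7j+k}\le\delta_{7j}+1+\max(0,u-v)=1+\max(\delta_{7j},\delta_{7j+7}).$$
By \eqref{self} we have $\beta_{7j}=\beta_j$, and therefore $\beta_{7j+k}\le1+\max(\beta_j,\beta_{j+1})$ for $1\le k\le6$. Starting from $\beta_0=0$ and $\beta_1=1$, induction gives $\beta_n\le p+1$ for $n\le7^p$.
\end{proof}

\subsection{A Rearrangement Lemma}
Let $b$ and $\sigma$ be arbitrary again. Suppose a block of about $n/\sqrt r$ points is being inserted. During this time, an interval of length $r/n$ covers an almost constant number $q$ of points of the block. If we insert the block one residue class modulo $q$ at a time, all these intervals are served at the same rate. The next lemma makes this precise and deals with the fact that $q$ need not divide the size of the block.

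\begin{lemma}\label{lem:re}
Let $r\ge3$. The following holds for the sequence $(z_k)$ with $j_0=br$, and for a suitable rearrangement of it with $j_0=b^2\sqrt r$. Every large $n$ can be written as $n=jQ+i$, with $Q$ a power of $b$, $0\le i<Q$ and $\sqrt r\le j\le j_0$, so that
\begin{enumerate}
\item the first $jQ$ terms are $z_0,\dots,z_{jQ-1}$ in some order;
\item whenever $|n|I|-r|\le\sqrt r$, the count of the next $i$ terms in $I$ differs from $i|I|$ by at most $9$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the original order, choose $Q$ with $Q\le n/r<bQ$. Then $r\le j<br$ and $Q|I|\le2$, so both numbers in (2) lie in $[0,2]$.

For the rearrangement, let $R$ be the least power of $b$ with $R\ge\sqrt r$. The ranges $[jQ,(j+1)Q)$ with $R\le j<bR$ and $Q=1,b,b^2,\dots$ partition the indices $k\ge R$. We permute only within these blocks, which ensures (1).

Given such a block, put $q=\lceil r/j\rceil$. All but finitely many blocks have $Q\ge q^2$, and we leave the others alone. If $Q\ge q^2$, then $Q$ is a sum of terms equal to $q$ or $q+1$. Cut the points of the block, in their order around the circle, into runs of these sizes, and label the points of each run $0,1,2,\dots$ from left to right. Insert all points labelled 0, then all points labelled 1, and so on.

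Equal labels are at least $q$ places apart. So any $q$ consecutive points of the block carry distinct labels, and these are all but one of $0,\dots,q$. After $i$ insertions there is a label $c$ such that all smaller labels have been inserted and no larger one has. Any $q$ consecutive points therefore include between $c-1$ and $c+1$ inserted ones. The average of these counts is $iq/Q$, so each is within 2 of $iq/Q$.

Finally, if $|n|I|-r|\le\sqrt r$, then
$$\Big|Q|I|-\frac rj\Big|=\Big|\frac{n|I|}{j+i/Q}-\frac rj\Big|\le\frac{\sqrt r}j+\frac r{j^2}\le2.$$
Thus $|Q|I|-q|\le3$. The number of points of the block in $I$ is then within 4 of $q$, and $|iq/Q-i|I||\le3$. The total error is at most $2+4+3$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:upper} and \ref{thm:disc}}
Let $\widetilde N_n$ be the counting function of either ordering in Lemma \ref{lem:re}, and let $N_j,\Delta_j,\beta_j$ refer to the original order. By \eqref{self}, whenever $|n|I|-r|\le\sqrt r$,
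\begin{equation}\label{reduce}
\Big|\big(\widetilde N_n(I)-n|I|\big)-\big(N_j(QI)-j|QI|\big)\Big|\le9.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
Ostromoukhov \cite{ost} gives a permutation in base $84$ for which $\limsup\Delta_j/\log j=130/(83\log84)$. Apply \eqref{reduce} to the rearranged sequence, where $j\le84^2\sqrt r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Use the sequence of Lemma \ref{lem:seven}. For $7^p\le n<7^{p+1}$ its gaps lie between $7^{-p-1}$ and $7^{-p}$. Its ratios are therefore at most 7, and we may assume that $r$ is large.

Take either ordering and a large $n$, and put $\beta=\beta_j+18=O(\log r)$. By \eqref{reduce}, two intervals of the same length $\ell$, with $|n\ell-r|\le\sqrt r$, have counts differing by at most $\beta$. The average count is $n\ell$, so every count is within $\beta$ of $n\ell$. Then \eqref{dict} gives $r-\beta\le nm_n^r\le r$.

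We may therefore take $\ell=m_n^r$. Some interval of this length contains $r$ points, so all of them contain at least $r-\beta$. By \eqref{dict},
$$M_n^r\le m_n^r+M_n^\beta.$$
The first $n$ terms include $z_0,\dots,z_{jQ-1}$, and $n\le(1+r^{-1/2})jQ$. Lemma \ref{lem:rough} thus gives $nM_n^\beta\le\beta+O(\log\beta)$, and
$$\frac{M_n^r}{m_n^r}-1\le\frac{\beta+O(\log\beta)}{r-\beta}\le\frac{\log_7j_0+O(\log\log r)}r.$$
The values $j_0=7r$ and $j_0=49\sqrt r$ give the two assertions.
\end{proof}

\subsection{Proof of Proposition \ref{prop:old}}
\begin{proof}
We first find, for each $k$, an index $j$ with $\beta_j\ge k$, where $j<4^k$ for the van der Corput sequence and $j\le\phi^{3k}$ for the Kronecker sequence.

The van der Corput sequence is the case $b=4$, $\sigma=(0,2,1,3)$. Suppose that $|I|=|J|$ and that $N_n(I)-N_n(J)=k$ for both $n=j$ and $n=j+1$. This holds for $k=j=0$ and $I=J$. Translating either interval by an integer, or lengthening both by the same integer, preserves these differences. So we may assume that $I$ and $J$ meet $z_j+\mathbb Z$ in $z_j+\{0,\dots,4u\}$ and $z_j+\{3,\dots,4u+3\}$, respectively. Then $I/4$ and $J/4$ have difference $k+1$ at both times $4j+1$ and $4j+2$, which completes the induction.

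For the Kronecker sequence, put $\gamma=2-\phi$ and $f_i=\lfloor(i+2)\gamma\rfloor-\lfloor(i+1)\gamma\rfloor$. Let $j=F_{3k}/2$, where $F_{3k}$ is a Fibonacci number. Shallit and Vukusic \cite[\S5]{sv} proved that $\sum_{0\le u,v<j}f_{i+u+v}$ takes at least $k+1$ values as $i$ varies. Telescoping in $v$ shows that this sum equals
$$j\lfloor j\gamma\rfloor+\#\big\{0\le u<j:\ \{(i+u+1)\gamma\}\ge1-\{j\gamma\}\big\}.$$
Since $\gamma\equiv-\phi\pmod1$, we get $\beta_j\ge k$.

In both cases the two intervals may be placed inside $(0,2]$. We claim that, for infinitely many $n$, the configuration at time $n$ in some interval $(0,2\varepsilon]$ is a scaled copy of the configuration at time $j$ in $(0,2]$. For van der Corput this is \eqref{self}. For Kronecker, let $\nu(\xi)=(\xi-\bar\xi)/\sqrt5$ be the coefficient of $\phi$ in $\xi\in\mathbb Z[\phi]$, the bar denoting algebraic conjugation. The points present at time $n$ are those with $1\le\nu(\xi)\le n$. For the unit $\varepsilon=\phi^{-2p}$ with $p\ge1$, and for $0<\xi\le2$,
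$$\varepsilon\,\nu(\varepsilon\xi)=\nu(\xi)-(1-\varepsilon^2)\xi/\sqrt5\in\big(\nu(\xi)-1,\ \nu(\xi)\big).$$
So the claim holds with $n=\lfloor j/\varepsilon\rfloor$.

Hence there is $r\le j+1$ such that, for infinitely many $n$, one interval contains $r-1$ points and another of the same length contains at least $r+k-1$. By \eqref{dict},
$$M_n^r>m_n^{r+k-2}\ge m_n^r+m_n^{k-2}.$$
For large $k$ and $n$, the hypothesis gives $nm_n^{k-2}\ge k-O(\log k)$. It also gives $nM_n^r=O(r)$, so $r\to\infty$ with $k$. Since $nm_n^r\le r$, we conclude that $c\log(j+1)\ge k-O(\log k)$. Now let $k\to\infty$.
\end{proof}

\section{Proof of the lower bounds}

\subsection{An Oscillation Lemma}
Fix any sequence $(x_k)_{k\ge1}$. Let $D_n$ be the 1-periodic function with $D_n(x)=N_n((0,x])-nx$ for $x\ge0$, and put
$$E_n^\ell(x)=D_n(x+\ell)-D_n(x),\qquad P_n^\pm(w)=\int_0^1\sup_{0\le u\le w}\big(\pm E_n^u(x)\big)\,dx.$$
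Thus $E_n^\ell(x)$ is the counting error of $(x,x+\ell]$, and it has mean zero in $x$.

Korsky \cite{kor} turns a one-sided hypothesis into a bound on $\|E_n^u\|_1$ for short lengths $u$, and then applies Hal\'asz's $L^1$ discrepancy theorem \cite{hal}, which yields $\sqrt{\log r}$. We will show that the same hypothesis controls $P_n^+$ or $P_n^-$, where the supremum over $u$ is \emph{inside} the integral. These quantities are of logarithmic size.

\begin{lemma}[Main Lemma]\label{lem:main}
Let $T\in\mathbb N$ and $0<w<1$. There is a random integer $n\in[T,3T]$, whose law depends only on $T$ and $w$, such that for every sequence and both signs
$$\mathbb E\,P_n^\pm(w)\ge\frac5{72}\log_3(wT)-O(1).$$
\end{lemma}

The idea is to take the maximum of $D_n$ over a range of times, and to show that tripling the range raises this maximum by a fixed amount on average. This scheme goes back to Schmidt \cite{schmidt}, Liardet \cite{lia} and Tijdeman--Wagner \cite{tw}, and our analysis of slopes and jumps is modelled on Larcher \cite{lar}. Logarithmic discrepancy bounds valid for most $n$ appear in \cite{hal,tw}. The version needed here is local and one-sided. Choosing the range of times at random determines the mean slope, which gives the constant.

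\subsection{Proof of the Main Lemma}
\begin{proof}
Reflecting the sequence exchanges $P_n^+$ and $P_n^-$, so we only treat $P_n^+$. Let $H_0<\dots<H_{d-1}$ be the powers of 3 in $[1/w,T/3]$. Then $d\ge\log_3(wT)-O(1)$, and since $P_n^+\ge0$ we may assume $d\ge1$. Put $H_d=3H_{d-1}$. Let $a_d$ be uniform on $\{T,\dots,2T-1\}$, and let $a_i=a_{i+1}+2H_i\epsilon_i$ with independent uniform $\epsilon_i\in\{0,1\}$. Our random integer is $a_0\in[T,3T]$.

For $y\in[0,1]$ let $J=[y,y+w]$, and define on $J$
$$g_n=D_n-\sup_JD_n,\qquad G_{a,H}=\max_{a\le n\le a+H}g_n.$$
Write $\langle f\rangle=\int_0^1\frac1w\int_Jf\,dx\,dy$. Then $g_n\le0$, and $\langle g_n\rangle=-P_n^+(w)$ by periodicity. The numbers $\Phi_i=\mathbb E\langle G_{a_i,H_i}\rangle$ therefore satisfy
\begin{equation}\label{ends}
\Phi_0\ge-\mathbb E\,P_{a_0}^+(w),\qquad\Phi_d\le0.
\end{equation}
Fix $i<d$ and abbreviate $a=a_{i+1}$, $H=H_i$ and $Z=G_{a+2H,H}-G_{a,H}$. From
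$$G_{a,3H}\ge\max(G_{a,H},G_{a+2H,H})=\tfrac12(G_{a,H}+G_{a+2H,H})+\tfrac12|Z|$$
we obtain
\begin{equation}\label{step}
\Phi_{i+1}\ge\Phi_i+\tfrac12\,\mathbb E\langle|Z|\rangle.
\end{equation}

\emph{Slopes.} The function $G_{a,H}$ is piecewise linear, with slope $-(a+H\theta_a)$ for some $\theta_a=\theta_a(x,y)\in[0,1]$. So $Z$ has slope $-Hv$, where $v=2+\theta_{a+2H}-\theta_a\in[1,3]$. Conditionally on $\epsilon_0,\dots,\epsilon_{d-1}$, the integer $a$ is uniform on $T$ consecutive values. The average of $\langle\theta_{a+2H}\rangle-\langle\theta_a\rangle$ over these values telescopes, and so
\begin{equation}\label{slope}
\mathbb E\langle v\rangle\ge2-2H/T.
\end{equation}

\emph{Jumps.} At $x_k$, the function $g_n$ jumps by 1 if $n\ge k$ and is continuous otherwise. So $G_{a,H}$ jumps by 1 if $k\le a$, by an amount in $[0,1]$ if $a<k\le a+H$, and not at all if $k>a+H$. Hence $Z$ can jump only at the $3H$ points with $a<k\le a+3H$. All its jumps are nonnegative, and the $H$ jumps with $a+H<k\le a+2H$ equal 1.

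\emph{A test function.} Define
$$h(z)=\min\Big(|z|-\frac5{36},\ \frac{|z|}3-\frac1{12}\Big)\quad\text{for }|z|\le1,\qquad h(z)=0\quad\text{for }|z|>1.$$
For all real $z$ and all $1\le v\le3$,
\begin{equation}\label{test}
|z|\ge v\,h(z)+\frac v{18}+\frac1{12},
\end{equation}
as one sees by checking $v=1$ and $v=3$. The two expressions defining $h$ agree at $|z|=1/12$, and
$$\int_{-1/4}^{1/4}h=-\frac{11}{432},\qquad\int_{-1/2}^{1/2}h=-\frac2{432},\qquad\int_0^1h>0.$$
Since $h<0$ exactly on $(-1/4,1/4)$, its integral over any interval is at least $-11/432$. Its integral over an interval of length 1 is at least $-2/432$. Indeed, if the interval contains 0, the centred position is the worst, because $h$ increases with $|z|$ on $[-1,1]$. Otherwise the integral is nonnegative.

Let $\Psi$ be a primitive of $h$. It is bounded and Lipschitz, and for almost every $y$
$$\Psi(Z(y+w))-\Psi(Z(y))=-H\int_Jv\,h(Z)\,dx+\sum_{\text{jumps }x\in J}\ \int_{Z(x-)}^{Z(x+)}h.$$
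Each $x_k$ lies in $J$ modulo 1 for a set of $y$ of measure $w$. Integrating in $y$ and dividing by $Hw$ gives
$$\langle v\,h(Z)\rangle\ge-2\cdot\frac{11}{432}-\frac2{432}-O\Big(\frac1{Hw}\Big)=-\frac1{18}-O\Big(\frac1{Hw}\Big).$$
Combining this with \eqref{slope} and \eqref{test}, we find
$$\mathbb E\langle|Z|\rangle\ge-\frac1{18}+\frac2{18}+\frac1{12}-O\Big(\frac1{Hw}+\frac HT\Big)=\frac5{36}-O\Big(\frac1{Hw}+\frac HT\Big).$$
The errors sum to $O(1)$ over $H=H_0,\dots,H_{d-1}$. Now \eqref{ends} and \eqref{step} give $\mathbb E\,P_{a_0}^+(w)\ge5d/72-O(1)$.
\end{proof}

\subsection{A Transfer Lemma}
Let $r$ be large and $0\le A\le\log r$. In this subsection we assume one of
$$\text{(i)}\quad nM_n^r\le r+A\ \text{ for all large }n,\qquad\quad\text{(ii)}\quad nm_n^r\ge r-A\ \text{ for all large }n.$$
Let $T$ be sufficiently large in terms of $r$, $A$ and the sequence, let $n\in[T,3T]$ be an integer, and put
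$$V=\frac{\sqrt r}T,\qquad w=\frac V{\log^2r}.$$
All implied constants are absolute. For real $t$ we write $E_t=E_{\lfloor t\rfloor}$. We will use the identity
\begin{equation}\label{rect}
E_t^\ell(x+u)-E_t^\ell(x)=E_t^u(x+\ell)-E_t^u(x).
\end{equation}
The first step is a rough $L^1$ bound. Both the bound and the idea of moving forward at one time and backward at a nearby time are Korsky's \cite{kor}. We include a short proof of the form we need.

\begin{lemma}\label{lem:l1}
We have $\|E_n^V\|_1=O(\log^2r)$.
\end{lemma}

\begin{proof}
Let $T\le t\le4T$. By \eqref{dict}, in case (i) we have $E_t^\ell\ge-A$ for $\ell=(r+A)/\lfloor t\rfloor$, and in case (ii) we have $E_t^\ell\le A$ for $\ell=(r-A)/\lfloor t\rfloor$. Since the mean is zero, $\|E_t^\ell\|_1\le2A$. Changing $\ell$ by $\delta$ changes $E_t^\ell$ by at most $2t|\delta|$ in $L^1$. Hence $\|E_t^{r/t}\|_1=O(\log r)$, and so $\|E_t^{kr/t}\|_1=O(k\log r)$ for $k\in\mathbb N$. By \eqref{rect}, translating any $E_t^\ell$ by $\pm kr/t$ changes it by $O(k\log r)$ in $L^1$.

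Define $s$ by $r/n-r/s=V$, so that $0<s-n=O(T/\sqrt r)$. For $\ell=kV$ we have $\|E_s^\ell-E_n^\ell\|_1\le2(s-n)\ell=O(k)$. So translating $E_n^\ell$ by $kr/n$, or by $-kr/s$, changes it by $O(k\log r)$. These two translations add up to $\ell$, whence
$$\|E_n^{2\ell}-2E_n^\ell\|_1=\|E_n^\ell(\cdot+\ell)-E_n^\ell\|_1=O(k\log r).$$
Thus $e_i=2^{-i}\|E_n^{2^iV}\|_1$ satisfies $e_i\le e_{i+1}+O(\log r)$. When $r\le2^i<2r$, an interval of length $2^iV$ consists of $O(\sqrt r)$ intervals of length $r/n$ and one shorter interval. For this $i$ we get $2^ie_i\le O(\sqrt r\log r)+2r$, so $e_i=O(1)$. It follows that $e_0=O(\log^2r)$.
\end{proof}

The next lemma passes from long intervals to short ones without losing a constant factor. We let the long length vary. This averages out the far endpoint and leaves the near endpoint free to be optimized.

\begin{lemma}\label{lem:transfer}
Fix a sign and a range of positive lengths $L=[\ell_0,\ell_0+V]$. Suppose that $s:L\to\mathbb N$ and $\alpha:L\to\mathbb R$ are bounded and measurable, that $|s(\ell)-n|=O(T/\sqrt r)$, and that $\mp E_{s(\ell)}^\ell(x)\le\alpha(\ell)$ for all $x$. Then
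$$P_n^\pm(w)\le\frac1V\int_L\alpha(\ell)\,d\ell+O(1).$$
\end{lemma}

\begin{proof}
Write $s=s(\ell)$. For $0\le u\le w$,
$$|E_s^u(x)-E_n^u(x)|\le\rho_\ell(x):=\big|N_s((x,x+w])-N_n((x,x+w])\big|+|s-n|w,$$
and $\int_0^1\rho_\ell=2|s-n|w=O(1)$. The identity \eqref{rect} at time $s$, together with the hypothesis at the point $x+u$, gives
$$\pm E_n^u(x)\le\alpha(\ell)\pm E_s^\ell(x)\pm E_n^u(x+\ell)+\rho_\ell(x)+\rho_\ell(x+\ell).$$
Average this over $\ell\in L$. Only one term on the right depends on $u$, and for that term
$$\Big|\frac1V\int_LE_n^u(x+\ell)\,d\ell\Big|=\Big|\frac1V\int_0^uE_n^V(x+\ell_0+\xi)\,d\xi\Big|\le\frac1V\int_0^w|E_n^V(x+\ell_0+\xi)|\,d\xi.$$
The resulting bound is independent of $u$. Take the supremum over $u$ and integrate in $x$. The term $E_s^\ell$ integrates to zero, and the last display contributes $(w/V)\|E_n^V\|_1=O(1)$ by Lemma \ref{lem:l1}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}
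\begin{proof}
The three upper limits are nonnegative, so we may assume that $r$ is large. It suffices to bound $A$ from below when $0\le A\le\log r$ and one of (i), (ii) or
$$\text{(iii)}\quad M_n^r/m_n^r\le1+A/r\ \text{ for all large }n$$
holds. Since $wT=\sqrt r/\log^2r$, the Main Lemma gives
\begin{equation}\label{final}
\mathbb E\,P_n^\pm(w)\ge\kappa\log r-O(\log\log r).
\end{equation}
Fix $n\in[T,3T]$ and let $L=[r/n,r/n+V]$. For $\ell\in L$, every number $(r+O(A+1))/\ell$ equals $n+O(T/\sqrt r)$. So all the times chosen below are admissible in Lemma \ref{lem:transfer}.

Under (i), take $s=\lceil(r+A)/\ell\rceil$. Then $M_s^r\le\ell$, so \eqref{dict} gives $-E_s^\ell\le s\ell-r\le A+1$. Hence $P_n^+(w)\le A+O(1)$ for every $n\in[T,3T]$, and \eqref{final} proves the first inequality.

Under (ii), take $s=\lfloor(r-A)/\ell\rfloor$. Then $m_s^r\ge\ell$, so $E_s^\ell\le r-s\ell\le A+1$. Hence $P_n^-(w)\le A+O(1)$, which proves the second inequality.

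Finally assume (iii). It implies (ii), because $nM_n^r\ge r$. Let $s=s(\ell)$ be the last time at which $m_s^r\ge\ell$. Then $\lfloor(r-A)/\ell\rfloor\le s\le r/\ell\le n$. With $\delta=(A/r)(r/n+V)$ we have
$$M_{s+1}^r\le(1+A/r)\,m_{s+1}^r\le\ell+\delta.$$
By \eqref{dict},
$$E_s^\ell\le r-s\ell,\qquad-E_{s+1}^{\ell+\delta}\le(s+1)(\ell+\delta)-r.$$
The two right-hand sides add up to $\ell+(s+1)\delta\le A+O(1)$. Apply Lemma \ref{lem:transfer} to $P_n^-$ on $L$ and to $P_n^+$ on $L+\delta$, and add the results:
$$P_n^+(w)+P_n^-(w)\le A+O(1).$$
Since \eqref{final} holds for both signs with the same law of $n$, the third inequality follows.
\end{proof}

\end{document}
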